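\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}

\newcommand{\bA}{\mathbb A}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bW}{\mathbb W}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
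\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sH}{\mathcal H}
\newcommand{\sJ}{\mathcal J}
\newcommand{\sK}{\mathcal K}
\newcommand{\sL}{\mathcal L}
\newcommand{\sO}{\mathcal O}
\newcommand{\rs}{\mathrm{rs}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\kos}{kos}
\DeclareMathOperator{\soc}{soc}

\title{The Gelfand--Kirillov conjecture for current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\fg$ be a semisimple Lie algebra and let $A$ be a finite-dimensional
commutative algebra with no reduced point. We prove that the
Gelfand--Kirillov conjecture holds for $\fg\otimes A$ exactly when $A$ is
Gorenstein and every simple ideal of $\fg$ has type $\mathsf A$,
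$\mathsf C$ or $\mathsf G_2$. In particular, this decides the conjecture
for all Takiff algebras. The main step, valid in every type, identifies the
enveloping skew field of a Gorenstein current algebra with a skew field of
differential operators built from the generic adjoint orbit of $\fg$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the main results}

Throughout, $k$ is an algebraically closed field of characteristic zero.

For a finite-dimensional Lie algebra $\fq$, let $\sK(\fq)$ be the skew field
of fractions of $U(\fq)$. A \emph{Weyl field} is the skew field of fractions
of a Weyl algebra over a rational function field $k(y_1,\dots,y_l)$. Gelfand
and Kirillov \cite{GK} conjectured that $\sK(\fq)$ is a Weyl field whenever
$\fq$ is algebraic. This is false in general, and the problem is to decide
for which $\fq$ it is true.

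We solve this problem for current algebras $\fg\otimes A$.

\begin{thm}[Thm. \ref{t:precise}]\label{t:main}
Let $\fg\neq0$ be a semisimple Lie algebra. Let $A\neq 0$ be a
finite-dimensional commutative algebra with no direct factor isomorphic to
$k$. Then $\sK(\fg\otimes A)$ is a Weyl field if and only if $A$ is
Gorenstein and every simple ideal of $\fg$ has type $\mathsf A_n$,
$\mathsf C_n$ or $\mathsf G_2$.

In all other cases, it does not become a Weyl field after adjoining further
Weyl generators and central variables.
\end{thm}

Here \emph{Gorenstein} means that each local factor of $A$ has a
one-dimensional socle. The best known examples give the Takiff, or truncated
current, algebras:

\begin{cor}
For $\fg$ simple and $m\geq2$, the Gelfand--Kirillov conjecture for
$\fg[t]/t^m$ is true in types $\mathsf A_n$, $\mathsf C_n$, $\mathsf G_2$.
It is false in types $\mathsf B_n$ $(n\geq3)$, $\mathsf D_n$ $(n\geq4)$,
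$\mathsf E_6$, $\mathsf E_7$, $\mathsf E_8$, $\mathsf F_4$.
\end{cor}

Both halves of the corollary come from a calculation of the skew field. Let
$\fg$ be simple, with rank $r$ and $N$ positive roots. Let $X$ be the generic
fiber of the adjoint quotient of $\fg$, a variety over the field
$F_0=k(\fg)^G$.

\begin{thm}\label{t:structure}
Let $A$ be a local Gorenstein algebra of dimension $m\geq2$. There is a
purely transcendental extension $Z/F_0$ of transcendence degree $r(m-1)$ and
an isomorphism:
\[
\sK(\fg\otimes A)\simeq \sD\big(X_Z\times\bA^{N(m-2)}\big).
\]
\end{thm}

The right hand side is the skew field of fractions of the ring of $Z$-linear
differential operators.

\begin{rem}
Thus the skew field sees only the dimension of a local Gorenstein algebra,
even in the types where it is not a Weyl field.
\end{rem}

\begin{rem}
The hypothesis on $A$ excludes semisimple direct summands of $\fg\otimes A$.
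We make no claim about the simple Lie algebras of types $\mathsf C_n$
($n\geq 2$) and $\mathsf G_2$ themselves, which are the cases not covered by
\cite{GK} and \cite{Pre}. We explain in \S\ref{sss:why} why the case $A=k$ is
different.
\end{rem}

\subsection{Connections to rationality problems}

This subsection is informal, and the proofs do not rely on it.

\subsubsection{}
One thinks of $\sK(\fq)$ as quantizing the generic coadjoint orbit of $\fq$,
which is a symplectic variety over the field of rational invariants. The
conjecture asks for quantum Darboux coordinates defined over that field. As
the field is not algebraically closed, there are arithmetic obstructions. The
orbit may have no rational point, or it may have rational points without
being a rational variety.

Both obstructions occur in Theorem \ref{t:main}. The first accounts for the
condition on $A$, and the second for the condition on $\fg$.

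\subsubsection{}\label{sss:why}
For $A=k$ the generic orbit is $X$. Its usual Lagrangian fibration, over the
flag variety, exists only after extending $F_0$. So rational coordinates on
$X$ do not provide Darboux coordinates.

For $A=k[t]/t^2$ the generic orbit is instead a twisted cotangent bundle of
$X$. Now the Lagrangian fibration is defined over the field of invariants,
and we show that the twist is generically trivial. Rational coordinates on
$X$ are then all that one needs. When $\dim A$ is odd, a symplectic vector
bundle is left over as well, and it contributes a Weyl algebra.

\subsubsection{Some references}
Gelfand and Kirillov proved their conjecture for nilpotent Lie algebras and
in type $\mathsf A$. The solvable case is due to Borho--Gabriel--Rentschler,
Joseph and McConnell \cite{BGR,Jos,McC}, and Nghi\^em \cite{Ngh} treated
certain semidirect products.

Alev, Ooms and Van den Bergh found the first counterexamples \cite{AOV1} and
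proved the conjecture in dimension at most eight \cite{AOV2}. Their results
contain the following cases of Theorem \ref{t:main}: the algebra
$\mathfrak{sl}_2[t]/t^2$, and the local algebras $A$ of dimension at least
three whose maximal ideal has square zero. We do not know of an earlier
treatment of Takiff algebras in general.

Premet \cite{Pre} disproved the conjecture for simple Lie algebras outside
types $\mathsf A$, $\mathsf C$ and $\mathsf G_2$. He combined reduction
modulo $p$ with the study of the rationality of $X$ by Colliot-Th\'el\`ene,
Kunyavski\u\i, Popov and Reichstein \cite{CKPR}. That study was completed by
Anderson, Florence and Reichstein \cite{AFR}.

\subsubsection{Some related works}
Our main contribution is Theorem \ref{t:structure}, and several of the tools
around it are borrowed.

Localizing at an abelian ideal and splitting off a Heisenberg algebra are
standard in the orbit method; see \cite{Dix,Duf,Ngh}. The invariants in
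\S\ref{ss:casimir} are those of Takiff and Ra\"is--Tauvel \cite{Tak,RT}; see
\cite{MS} for several variables. The lattice argument in \S\ref{ss:lattice}
comes from \cite{CKPR}. The reduction modulo $p$ in \S\ref{s:modp} follows
Premet, and Tikaradze \cite{Tik} has applied such a reduction to rings of
differential operators. Finally, \S\ref{s:socle} extends the method of
\cite{AOV1} to non-abelian radicals.

\subsection{Outline of the paper}

\subsubsection{}
To prove Theorem \ref{t:structure}, we construct functions and vector fields
inside $\sK(\fg\otimes A)$. The functions come from a maximal square-zero
ideal of $A$ and from Casimir elements. The vector fields come from the
remaining currents, and at first they have the right commutators only up to
a closed $2$-form. Over a finite extension, we conjugate the generic point
into the Kostant slice, and the Maurer--Cartan equation shows that this form
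is exact. Exactness then descends by averaging.

\subsubsection{}
In \S\ref{s:orbit} we collect the geometry of $X$. Theorem \ref{t:structure}
is proved in \S\ref{s:weyl}. The two obstructions are established in
\S\ref{s:modp} and \S\ref{s:socle}. We assemble Theorem \ref{t:main} in
\S\ref{s:main}.

\subsection{Algebraic conventions}\label{ss:conv}

\subsubsection{}\label{sss:center}
Algebras are unital and unlabeled tensor products are over $k$. We write
$\bW_n(Z)$ for the Weyl algebra on $2n$ generators over $Z$, and
$\bW_n=\bW_n(k)$.

For a finitely generated extension $L/Z$ in characteristic zero, $D_{L/Z}$
is the ring of $Z$-linear differential operators on $L$. It is a simple
Noetherian domain whose center is the algebraic closure of $Z$ in $L$. For a
geometrically integral $Z$-variety $Y$, we put $\sD(Y)=\Frac D_{Z(Y)/Z}$.

Suppose $S$ is a simple subring of a skew field $E$, and every element of $E$
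has the form $ab^{-1}$ with $a,b\in S$. Then $S$ and $E$ have the same
center: for $c$ central in $E$, the set $\{b\in S: cb\in S\}$ is a nonzero
two-sided ideal. In particular, $\sD(Y)$ has center $Z$.

\subsubsection{}
A \emph{Lie algebroid} over $L/Z$ is an $L$-vector space $\sL$ with a
$Z$-bilinear Lie bracket and an $L$-linear Lie homomorphism
$\alpha:\sL\to\Der_ZL$, the \emph{anchor}, such that:
\[
[\ell,f\ell']=f[\ell,\ell']+\alpha(\ell)(f)\,\ell' \qquad (f\in L).
\]
A \emph{flat splitting} is an $L$-linear section of $\alpha$ that preserves
brackets. Derivations extend uniquely to a finite extension $L'/L$, so
$L'\otimes_L\sL$ is a Lie algebroid over $L'/Z$.

If a Lie algebra $\fq$ acts on $L$ by $Z$-linear derivations, then
$L\otimes\fq$ is a Lie algebroid. Its bracket is:
\begin{equation}\label{eq:action}
[\![\xi,\eta]\!]=[\xi,\eta]+\alpha(\xi)(\eta)-\alpha(\eta)(\xi),
\end{equation}
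where $[-,-]$ is the $L$-bilinear bracket and derivations act on
coefficients.

\section{Geometry of the generic orbit}\label{s:orbit}

\subsection{Overview}

In \S\ref{ss:orbit} we introduce $X$ and recall when it is rational. In
\S\ref{ss:thick} we replace $\fg$ by $\fg\otimes B$ for a local algebra $B$.
In \S\ref{ss:lattice} we give an obstruction to stable rationality that works
in every characteristic. That subsection is not needed before
\S\ref{s:modp}.

\subsection{The adjoint quotient}\label{ss:orbit}

\subsubsection{}
Let $\fg$ be simple, with simply connected group $G$, Cartan subalgebra
$\ft$, Weyl group $W$, weight lattice $\Lambda$ and Killing form $(-,-)$. We
have $\dim\fg=2N+r$. Basic invariants give the adjoint quotient:
\[
\chi=(P_1,\dots,P_r):\fg\to\fc=\bA^r.
\]
Let $\nabla P_i:\fg\to\fg$ be the gradient of $P_i$. Let $\fg^{\rs}$ be the
regular semisimple locus and $\fc^{\rs}$ its image. We use two consequences
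of Kostant's results \cite{Kos}.

\begin{enumerate}
\item[(K1)] The map $\chi$ has a section $\kos$, and the map
$G\times\fc^{\rs}\to\fg^{\rs}$, $(g,c)\mapsto\Ad_g\kos(c)$, is smooth and
surjective.
\item[(K2)] Let $R$ be a commutative $k$-algebra and $x\in\fg^{\rs}(R)$. The
kernel of $\ad x$ on $\fg\otimes R$ is free with basis
$\nabla P_1(x),\dots,\nabla P_r(x)$. Its image is the orthogonal complement
of these vectors.
\end{enumerate}

For (K2), note that the statement for $R=k$ gives an exact sequence of vector
bundles on $\fg^{\rs}$, which remains exact after any pullback.

\subsubsection{}\label{sss:torus}
Put $F_0=k(\fc)=k(\ft)^W$, and let $X$ be the generic fiber of $\chi$. Its
function field is $k(\fg)$. By (K1), we have $X\simeq G_{F_0}/T$, where $T$
is the centralizer of the generic point of the Kostant section. The maximal
torus $T$ splits over $k(\ft)$, and its character group is $\Lambda$ with the
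usual action of $W=\operatorname{Gal}(k(\ft)/F_0)$.

\begin{thm}[{\cite[Thm. 0.2]{CKPR}, \cite{AFR}}]\label{t:rational}
If $\fg$ has type $\mathsf A_n$, $\mathsf C_n$ or $\mathsf G_2$, then
$k(\fg)$ is purely transcendental over $F_0$.
\end{thm}

\subsection{Thickenings}\label{ss:thick}

Let $B=k\oplus\fm_B$ be a commutative local algebra of finite dimension $b$.
Let $K$ be the function field of the vector space $\fg\otimes B$. We have the
tautological point $x\in\fg\otimes B\otimes K$ and its reduction
$x_0\in\fg\otimes K$. As $x_0$ is regular semisimple,
$x\in\fg^{\rs}(B\otimes K)$.

Let $F\subset K$ be generated over $k$ by the coefficients of the elements
$P_i(x)\in B\otimes K$.

\begin{lem}\label{l:thick}
\begin{enumerate}
\item $F$ is purely transcendental over $F_0$ of transcendence degree
$r(b-1)$, and $K$ is the function field of $X_F\times\bA^{2N(b-1)}$.
\item The map $\partial\mapsto\partial x$ identifies $\Der_FK$ with the image
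of $\ad x$ on $\fg\otimes B\otimes K$.
\end{enumerate}
\end{lem}

\begin{proof}
Complete $P_1,\dots,P_r$ by $2N$ linear forms to a map
$\phi:\fg\to\bA^{2N+r}$ that is \'etale on a nonempty open set $\fg^\circ$.
By the infinitesimal lifting property, the map
$x\mapsto(x_0,\phi(x)-\phi(x_0))$ is an isomorphism:
\[
\{x\in\fg\otimes B: x_0\in\fg^\circ\}\simeq
\fg^\circ\times\fm_B^{\oplus r}\times\fm_B^{\oplus 2N}.
\]
The field $F$ is generated by $F_0$ and the coordinates on the middle factor.
This gives (1).

The map $\partial\mapsto\partial x$ identifies $\Der_kK$ with
$\fg\otimes B\otimes K$. A derivation kills $F$ exactly when
$(\nabla P_i(x),\partial x)=0$ for all $i$. So (2) follows from (K2).
\end{proof}

\subsection{A lattice obstruction}\label{ss:lattice}

\subsubsection{}
Let a finite group $\Gamma$ act on a lattice $M$. Consider the condition:

\begin{itemize}
\item[$(*)$] For every subgroup $H\subset\Gamma$, a class in $H^1(H,M)$ that
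vanishes on all cyclic subgroups of $H$ is zero.
\end{itemize}

The \emph{Galois group} of a torus will mean that of its minimal splitting
field. The next two lemmas are in substance from \cite{CKPR}. We give the
proofs because we need the first in positive characteristic.

\begin{lem}\label{l:stable}
Let $G'$ be a split, simply connected semisimple group over a field $\kappa$.
Let $T'\subset G'$ be a maximal torus with Galois group $\Gamma$. If $G'/T'$
is stably rational over $\kappa$, then the $\Gamma$-lattice $X^*(T')$
satisfies $(*)$.
\end{lem}

\begin{proof}
For some $e$, the variety $Y=G'/T'\times\bA^e$ has a dense open subset $U$
that is also open in an affine space $\bA^d$. Extend scalars to the splitting
field $\kappa'$. Since $G'$ has constant units and trivial Picard group,
$Y_{\kappa'}$ has constant units and Picard group $X^*(T')$. Also
$\Pic(U_{\kappa'})=0$. We obtain an exact sequence of $\Gamma$-lattices:
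\[
0\to M_2\to M_1\to X^*(T')\to0.
\]
Here $M_1$ is the group of divisors on $Y_{\kappa'}$ supported off $U$, and
$M_2=\sO(U_{\kappa'})^\times/\kappa'^\times$ is the group of divisors on
$\bA^d_{\kappa'}$ supported off $U$. Both are permutation lattices.

For $H\subset\Gamma$ we have $H^1(H,M_1)=0$, so $H^1(H,X^*(T'))$ embeds in
$H^2(H,M_2)$. By Shapiro's lemma, the latter is a sum of groups
$\operatorname{Hom}(H_i,\bQ/\bZ)$ for subgroups $H_i\subset H$. The
projection to such a summand factors through restriction to $H_i$. A
character that vanishes on all cyclic subgroups is zero, which proves $(*)$.
\end{proof}

\begin{lem}\label{l:cocycle}
If $\fg$ is not of type $\mathsf A_n$, $\mathsf C_n$ or $\mathsf G_2$, then
the $W$-lattice $\Lambda$ does not satisfy $(*)$.
\end{lem}

\begin{proof}
The Dynkin diagram has a subdiagram of type $\mathsf B_3$ or $\mathsf D_4$.
Give the span of this subsystem its standard basis $e_1,\dots,e_n$, with
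$n=3$ or $4$. Let $\gamma$ be the root $e_3$ or $e_3+e_4$, respectively. The
weight lattice of the subsystem is:
\[
\Lambda'=\bZ^n+\bZ\varpi,\qquad \varpi=\tfrac12(e_1+e_2+\gamma).
\]
Write vectors as $(a_1,a_2,c)$ with $c\in\bR^{n-2}$. The Weyl group of the
subsystem contains the group $H=\{1,h_1,h_2,h_3\}$, where $h_1,h_2,h_3$ send
$(a_1,a_2,c)$ respectively to:
\[
(-a_1,-a_2,c),\qquad (a_2,a_1,-c),\qquad (-a_2,-a_1,-c).
\]
Define a cocycle $f(h)=\frac12(\gamma-h\gamma)$. We have $f(h_1)=0$ and
$f(h_2)=f(h_3)=\gamma$, so $f$ takes values in $\Lambda$.

Orthogonal projection maps $\Lambda$ onto $\Lambda'$, as one sees on
fundamental weights. For $h\in H$ and $\lambda\in\Lambda$, the vector
$\lambda-h\lambda$ depends only on the projection of $\lambda$. So it is
enough to look for primitives of $f$ in $\Lambda'$.

On the groups generated by $h_1$, $h_2$ and $h_3$, the vectors $0$, $\varpi$
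and $\varpi-e_2$ are primitives. As $H$ fixes no nonzero vector of $\bR^n$,
the only possible primitive on all of $H$ is $\gamma/2$. This does not lie in
$\Lambda'$.
\end{proof}

\section{Realization by differential operators}\label{s:weyl}

\subsection{Overview}

In this section we prove Theorem \ref{t:structure}. So $\fg$ is simple and
$(A,\fm)$ is local and Gorenstein of dimension $m\geq2$. We write
$\fq=\fg\otimes A$ and $\sK=\sK(\fq)$.

In \S\ref{ss:ideal}--\ref{ss:casimir} we construct a commutative subfield
$L\subset\sK$. In \S\ref{ss:vf} we lift its derivations to $\sK$. In
\S\ref{ss:flat} we show that the lifts can be chosen to preserve brackets.

\subsection{A square-zero ideal}\label{ss:ideal}

Fix a linear form $\epsilon:A\to k$ that is nonzero on the socle. Every
nonzero ideal contains the socle, so the form $\epsilon(aa')$ is
nondegenerate. The orthogonal complement of an ideal is its annihilator.

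Since $A\neq k$, the socle has square zero. Choose a maximal square-zero
ideal $I$ containing it, and let $J\supset I$ be the annihilator of $I$.

\begin{lem}\label{l:ideal}
The dimension $\delta$ of $J/I$ is $0$ or $1$. Moreover:
\[
J\subset\fm,\qquad \fm J\subset I,\qquad \fm J^2=0.
\]
\end{lem}

\begin{proof}
The module $J/I$ inherits a nondegenerate form. Let $\Sigma$ be its socle.
If $u\in J$ represents a nonzero isotropic vector of $\Sigma$, then $I+ku$ is
an isotropic ideal. It therefore has square zero, contrary to the choice of
$I$. So $\Sigma$ is anisotropic, and $\dim\Sigma\leq1$.

The submodule $\Sigma^\perp\subset J/I$ meets the socle trivially, so it is
zero. Hence $J/I=\Sigma$, which gives $\delta\leq1$ and $\fm J\subset I$.
Then $\fm J^2\subset IJ=0$. Finally, $J\subset\fm$ because $I\neq0$.
\end{proof}

Put $B=A/J$ and $b=\dim B$. The form identifies $I$ with $B^*$, so
$m=2b+\delta$. If $\delta=1$, we fix $v\in J\setminus I$, and we note that
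$\epsilon(v^2)\neq0$.

\begin{example}
For $A=k[t]/t^m$ we have $I=(t^{\lceil m/2\rceil})$ and
$J=(t^{\lfloor m/2\rfloor})$.
\end{example}

\subsection{Functions}\label{ss:fns}

\subsubsection{}
Define ideals $\fa=\fg\otimes I$ and $\fb=\fg\otimes J$ of $\fq$. They
satisfy $[\fa,\fb]=0$ and $[\fb,\fb]\subset\fa$.

The invariant form $\langle\xi a,\xi'a'\rangle=(\xi,\xi')\epsilon(aa')$
identifies $S(\fq)$ with the polynomial functions on $\fg\otimes A$. It
identifies $S(\fb)$ with the functions on $\fg\otimes A/I$, and $S(\fa)$ with
the functions on $\fg\otimes B$. Since $\fa$ is abelian, we obtain a
subfield:
\[
K=\Frac S(\fa)\subset\sK.
\]
This is the field of \S\ref{ss:thick}, and we use the notation $x$, $x_0$,
$F$ from there. A linear section $B\to A$ gives a lift
$\widetilde x\in\fg\otimes A\otimes S(\fa)$ of $x$.

\subsubsection{}\label{sss:anchor}
The commutator with $\xi\in\fq$ is a derivation $\alpha(\xi)$ of $K$. For
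$\eta\in\fa$ we have
$\langle[\xi,\eta],x\rangle=-\langle\eta,[\xi,x]\rangle$, so:
\begin{equation}\label{eq:anchor}
\alpha(\xi)(x)=-[\xi,x].
\end{equation}
By Lemma \ref{l:thick} (2) and (K2), we obtain a surjection
$\alpha:K\otimes\fq\to\Der_FK$. Its kernel is spanned by $\fb$ and the
elements:
\[
\zeta_{i,a}=a\,\nabla P_i(\widetilde x)\in S(\fa)\otimes\fq
\qquad(1\leq i\leq r,\ a\in A).
\]
We write $\mu$ for the multiplication map $f\otimes\xi\mapsto f\xi$, with
values in $\sK$.

\subsection{Casimir elements}\label{ss:casimir}

\subsubsection{}
For $a\in A$, the function $y\mapsto\epsilon(aP_i(y))$ on $\fg\otimes A$ is
$\fq$-invariant. Let $z_{i,a}\in U(\fq)$ be its symmetrization. This is a
central element depending linearly on $a$.

For $a\in I$, the function depends only on $y$ modulo $J$. The corresponding
elements $z_{i,a}$ lie in $S(\fa)$ and generate $F$.

\begin{lem}\label{l:casimir}
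For every $a\in A$ we have:
\[
z_{i,a}-\mu(\zeta_{i,a})\in S(\fa)\,U_{\leq2}(\fb).
\]
If $a\in\fm$, this difference lies in $S(\fa)$.
\end{lem}

\begin{proof}
Write the variable point of $\fg\otimes A$ as $y=\widetilde x+\eta$, with
$\eta$ in $\fg\otimes J$. As $J^3=0$, Taylor's formula gives:
\[
\epsilon(aP_i(y))=
\big(\epsilon(aP_i(\widetilde x))-\langle\zeta_{i,a},\widetilde x\rangle\big)
+\langle\zeta_{i,a},y\rangle
+\tfrac12\epsilon\big(aP_i''(\widetilde x)(\eta,\eta)\big).
\]
The first term is in $S(\fa)$. The second is the image of $\zeta_{i,a}$ under
multiplication in $S(\fq)$. Since $\fa$ is an abelian ideal, its
symmetrization equals $\mu(\zeta_{i,a})$ modulo $S(\fa)$.

Because $IJ=0$, the third term depends only on $\widetilde x$ and on $\eta$
modulo $I$. So it lies in $S(\fa)S^2(\fb)$. As $\fa$ is central in $\fb$, its
symmetrization lies in $S(\fa)U_{\leq2}(\fb)$. This term vanishes for
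$a\in\fm$, because $\fm J^2=0$.
\end{proof}

\subsubsection{}
Let $\mathcal B\subset A$ consist of lifts of a basis of $B$, together with
$v$ if $\delta=1$. It projects to a basis of $A/I$.

\begin{lem}\label{l:indep}
The elements $z_{i,a}$ with $1\leq i\leq r$ and $a\in\mathcal B$ are
algebraically independent over $K$.
\end{lem}

\begin{proof}
Filter $U(\fq)$ by placing $\fa\subset\fb\subset\fq$ in degrees $0$, $1$,
$3$. Brackets lower the degree. By the PBW theorem, the associated graded
ring is the polynomial ring over $S(\fa)$ on $\fb/\fa\oplus\fq/\fb$.

By Lemma \ref{l:casimir}, if $a$ lifts a basis vector of $B$, the symbol of
$z_{i,a}$ is $a\nabla P_i(x)\in S(\fa)\otimes\fq/\fb$. The symbol of
$z_{i,v}$ is $v\nabla P_i(x_0)\in S(\fa)\otimes\fb/\fa$. By (K2), these
linear forms are linearly independent over $K$. So our elements are
algebraically independent over $S(\fa)$, and hence over $K$.
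\end{proof}

\subsubsection{}\label{sss:L}
Let $Z$ and $L$ be the subfields of $\sK$ obtained by adjoining these
elements to $F$ and $K$, respectively. The field $Z$ is central and contains
every $z_{i,a}$.

By Lemmas \ref{l:thick} and \ref{l:indep}, $Z$ is purely transcendental over
$F_0$, of transcendence degree $r(b-1)+r(b+\delta)=r(m-1)$. Moreover:
\begin{equation}\label{eq:L}
L=Z\big(X_Z\times\bA^{2N(b-1)}\big),\qquad \Der_ZL=L\otimes_K\Der_FK.
\end{equation}

\subsection{Vector fields}\label{ss:vf}

\subsubsection{}
Put $\sH=L+\mu(L\otimes\fb)\subset\sK$. Its elements commute with $L$, and
$[\sH,\sH]\subset L$.

\begin{lem}
The commutator makes $\sH/L$ a symplectic $L$-vector space of dimension
$2\delta N$.
\end{lem}

\begin{proof}
If $\delta=0$, then $\sH=L$. Suppose $\delta=1$. The map
$\xi\mapsto\mu(\xi v)$ is a surjection $L\otimes\fg\to\sH/L$. Since
$\fm v^2=0$, the commutator pulls back to the form:
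\[
(\xi,\xi')\mapsto\epsilon(v^2)\,(x_0,[\xi,\xi']).
\]
The kernel of the surjection lies in the radical of this form. That radical
has basis $\nabla P_i(x_0)$. By Lemma \ref{l:casimir} and the inclusion
$\fm v\subset I$, we have
$\mu(v\nabla P_i(x_0))\in z_{i,v}+S(\fa)\subset L$. So the kernel equals the
radical.
\end{proof}

Choose $w_1,\dots,w_{2\delta N}\in\sH$ lifting a Darboux basis, and let $V$
be their span over $L$. By simplicity of the Weyl algebra, $\sH$ generates a
copy of $\bW_{\delta N}(L)$.

Let $\fs$ be the $L$-span of the elements $w_iw_j+w_jw_i$. The commutator
action on $V$ identifies $\fs$ with $\mathfrak{sp}(V)$. The products of two
elements of $\sH$ span:
\[
\sJ=L\oplus V\oplus\fs.
\]

\subsubsection{}
Now define:
\[
\sL=\sJ+\mu(L\otimes\fq)\subset\sK.
\]
As $\fb$ is an ideal, we have $[\sL,\sH]\subset\sH$, and hence
$[\sL,\sJ]\subset\sJ$. Thus $\sL$ is a Lie algebroid over $L/Z$, with bracket
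and anchor both given by commutators in $\sK$. The map
$\mu:L\otimes\fq\to\sL$ is a morphism of Lie algebroids.

\begin{lem}\label{l:kernel}
The anchor of $\sL$ is surjective with kernel $\sJ$.
\end{lem}

\begin{proof}
The anchor kills $\sJ$. By \S\ref{sss:anchor} and \eqref{eq:L}, the anchor of
$L\otimes\fq$ is surjective, with kernel spanned by $\fb$ and the
$\zeta_{i,a}$. By Lemma \ref{l:casimir}, $\mu$ sends all of these into $\sJ$.
\end{proof}

\subsubsection{}
Let $\sC\subset\sL$ be the centralizer of $w_1,\dots,w_{2\delta N}$, and let
$\sL_V=\{\ell\in\sL:[\ell,V]\subset V\}$. Since $V$ commutes with $L$, both
are Lie subalgebroids.

\begin{lem}\label{l:decomp}
We have $\sL=\sL_V\oplus V$ and $\sL_V=\sC\oplus\fs$. The projection
$\sL_V\to\sC$ is a morphism of Lie algebroids, and there is an exact
sequence:
\[
0\to L\to\sC\xrightarrow{\ \alpha\ }\Der_ZL\to0.
\]
\end{lem}

\begin{proof}
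For $\ell\in\sL$, write $[\ell,w_j]=\sum_ic_{ij}w_i+c_j$ with coefficients in
$L$. The commutators $[w_i,w_j]$ lie in $k$, so the Jacobi identity shows
that $(c_{ij})\in\mathfrak{sp}(V)$. There are unique $s\in\fs$ and $u\in V$
with $[s,w_j]=\sum_ic_{ij}w_i$ and $[u,w_j]=c_j$ for all $j$. Then
$\ell-s-u\in\sC$, and $\ell\in\sL_V$ exactly when $u=0$. This gives the two
decompositions.

By the Leibniz rule, $\fs$ is an ideal of $\sL_V$. Its anchor is zero, so the
projection is a morphism. The exact sequence follows from Lemma
\ref{l:kernel}, because $\sC\cap\sJ=L$.
\end{proof}

\subsection{Flatness}\label{ss:flat}

\begin{prop}\label{p:flat}
The Lie algebroid $\sC$ has a flat splitting.
\end{prop}

\begin{proof}
\step{1}
We first split the action algebroid over a finite extension of $L$.

By (K1), there are a finite Galois extension $L'/L$ and an element of
$G(B\otimes L')$ that conjugates $\kos(\chi(x))$ to $x$. As $G$ is smooth,
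this element lifts to $g\in G(A\otimes L')$. For $\partial\in\Der_ZL'$, put:
\[
\theta(\partial)=(\partial g)g^{-1}\in L'\otimes\fq,\qquad
\sigma(\partial)=-\theta(\partial).
\]
The coefficients of $\kos(\chi(x))$ lie in $F$, so $\partial$ kills them.
Therefore $\partial x=[\theta(\partial),x]$. By \eqref{eq:anchor}, the
derivations $\alpha(\sigma(\partial))$ and $\partial$ agree on the
coefficients of $x$. These generate $L$ over $Z$, so the two derivations are
equal.

The Maurer--Cartan equation reads:
\[
\partial_1\theta(\partial_2)-\partial_2\theta(\partial_1)
=\theta([\partial_1,\partial_2])+[\theta(\partial_1),\theta(\partial_2)].
\]
By \eqref{eq:action}, this says that
$[\![\sigma(\partial_1),\sigma(\partial_2)]\!]=\sigma([\partial_1,\partial_2])$.
So $\sigma$ is a flat splitting of $L'\otimes\fq$. Hence $\mu\sigma$ is a
flat splitting of $\sL'=L'\otimes_L\sL$.

\step{2}
Next, we show that $\mu\sigma$ preserves a complement to $L'$ in
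$\sH'=L'\otimes_L\sH$.

For $\eta\in\fb$, the element $\Ad_g\eta\in L'\otimes\fb$ has zero anchor,
and so:
\[
[\![\sigma(\partial),\Ad_g\eta]\!]
=-[\theta(\partial),\Ad_g\eta]+\partial(\Ad_g\eta)=0.
\]
The elements $\mu(\Ad_g\eta)$ span $\sH'$ modulo $L'$. Choose among them a
basis of a complement $V'$ to $L'$. By the Leibniz rule,
$[\mu\sigma(\partial),V']\subset V'$ for every $\partial$.

\step{3}
We now move $V'$ to $L'\otimes_LV$.

For $u\in\sH'$, the map $\ad u$ is an $L'$-linear derivation of the Lie
algebra $\sL'$. It maps $\sL'$ to $\sH'$, maps $\sH'$ to $L'$, and kills
$L'$. So $\exp(\ad u)$ is an automorphism of the Lie algebroid $\sL'$.

On $\sH'$ it is given by $h\mapsto h+[u,h]$. Since $\sH'/L'$ is symplectic,
these maps act transitively on the complements to $L'$. Choose $u$ that
carries $V'$ to $L'\otimes_LV$.

Then $\exp(\ad u)\mu\sigma$ is a flat splitting whose values normalize
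$L'\otimes_LV$. By Lemma \ref{l:decomp}, it takes values in
$L'\otimes_L\sL_V$, and it projects to a flat splitting of
$L'\otimes_L\sC$.

\step{4}
Finally, we descend to $L$.

Choose any $L$-linear section $\tau$ of the anchor of $\sC$. Its curvature:
\[
\omega(\partial_1,\partial_2)
=[\tau\partial_1,\tau\partial_2]-\tau[\partial_1,\partial_2]\in L
\]
is an element of $\Omega^2_{L/Z}$. The other sections are $\tau+\beta$ with
$\beta\in\Omega^1_{L/Z}$, and they have curvature $\omega+d\beta$. The same
holds over $L'$.

By Step 3, $\omega+d\beta'=0$ for some $\beta'\in\Omega^1_{L'/Z}$. Let
$\beta\in\Omega^1_{L/Z}$ be the average of $\beta'$ over
$\operatorname{Gal}(L'/L)$. Then $\omega+d\beta=0$, so $\tau+\beta$ is flat.
\end{proof}

\subsection{Proof of Theorem \ref{t:structure}}

A flat splitting of $\sC$ extends the inclusion of $L$ to a homomorphism
$D_{L/Z}\to\sK$. Its image commutes with the $w_j$, so we obtain:
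\[
D_{L/Z}\otimes\bW_{\delta N}\to\sK.
\]
The source is simple, so this map is injective. Its image contains
$\sC+\sJ=\sL$, and hence $U(\fq)$. It therefore induces an isomorphism of
skew fields of fractions.

By \eqref{eq:L}, we find $\sK\simeq\sD(X_Z\times\bA^e)$, where
$e=2N(b-1)+\delta N=N(m-2)$. The field $Z$ was described in \S\ref{sss:L}.
\qed

\section{Reduction modulo $p$}\label{s:modp}

\subsection{Overview}

The purpose of this section is to carry the obstruction of
\S\ref{ss:lattice} over to skew fields. In characteristic $p$, the function
field of a cotangent bundle appears as a center, and this is what we use.

\begin{prop}\label{p:modp}
Let $Z$ be a field containing $\overline{\bQ}$. Let $G'$ be a split, simply
connected semisimple group over $Z$, and let $T'\subset G'$ be a maximal
torus with Galois group $\Gamma$. Put $Y=G'/T'\times\bA^e$.

If $\sD(Y)\simeq\Frac\bW_n(Z)$ as $Z$-algebras, then the $\Gamma$-lattice
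$X^*(T')$ satisfies $(*)$.
\end{prop}

\subsection{Spreading out}

\subsubsection{}
Let $Z'$ be the splitting field of $T'$. Choose a finitely generated subring
$R\subset Z$, smooth over $\bZ$, such that:

\begin{itemize}
\item $Z'=R'\otimes_RZ$ for an \'etale $\Gamma$-Galois extension $R'/R$.
\item $T'$ extends to a maximal torus of the split group $G'_R$ that splits
over $R'$.
\item The resulting model $Y_R$ of $Y$ is smooth and affine over $R$, with
geometrically integral fibers.
\end{itemize}

We may enlarge $R$ to contain any given finite subset of $Z$, inverting an
element to retain smoothness.

\subsubsection{}
Let $D_R$ be the ring of crystalline differential operators on $Y_R/R$, that
is, the enveloping algebra of its tangent algebroid. Its formation commutes
with base change, and its associated graded ring is $\sO(T^*Y_R)$. Put
$E=\Frac D_R$. The union of these skew fields, as $R$ grows, is $\sD(Y)$.

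Let $u_1,\dots,u_{2n}\in\sD(Y)$ be Weyl generators. Let $g_1,\dots,g_s$
generate $D_R$ over $R$; they still do so after enlarging $R$. So we may
assume that $u_i\in E$ and that there are identities:
\begin{equation}\label{eq:fractions}
g_j\,f_j(u)=h_j(u),\qquad f_j,h_j\in\bW_n(R),\quad f_j\neq0.
\end{equation}

\subsection{Choice of a prime}

\subsubsection{}
Let $p$ be a prime number that is not invertible in $R$, and let $\fp$ be a
minimal prime over $pR$. There are infinitely many such $\fp$. By smoothness,
$R_\fp$ is a discrete valuation ring with uniformizer $p$. Let $\kappa$ be
its residue field.

The ring $D_R\otimes_RR_\fp$ is projective over the Noetherian domain
$\sO(Y_{R_\fp})$, so it is $p$-adically separated. Its reduction $D_\kappa$
is a Noetherian domain. Hence the $p$-adic order is a valuation on it. This
valuation extends to $E$, with residue skew field
$\overline E=\Frac D_\kappa$.

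A nonzero element of $E$ has valuation zero for all but finitely many $\fp$.
Indeed, the symbol of a nonzero element of $D_R$ lies in only finitely many
height one primes of the Noetherian domain $\sO(T^*Y_R)$.

\subsubsection{}
We also claim that $R'\otimes_R\kappa$ is a field for all but finitely many
$\fp$.

Let $\mathfrak o$ be the ring of integers in the algebraic closure of $\bQ$
in $\Frac R$. It is contained in $R$, as $R$ is normal. The ring
$R\otimes_{\mathfrak o}\overline\bQ$ embeds in $Z$, so
$R'\otimes_{\mathfrak o}\overline\bQ$ embeds in the field $Z'$. Thus
$\Spec R'$ and $\Spec R$ have geometrically integral generic fibers over
$\mathfrak o$.

By \cite[9.7.7]{EGA}, all but finitely many of their closed fibers are
integral. For $\fp$ in such a fiber, $R'\otimes_R\kappa$ is a domain finite
over $\kappa$. This proves the claim.

\subsubsection{}
Fix $\fp$ such that $R'\otimes_R\kappa$ is a field, and such that all $u_i$
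and $f_j(u)$ have valuation zero. Then $T'_\kappa$ has the same Galois group
and character lattice as $T'$.

\subsection{Proof of Proposition \ref{p:modp}}

\subsubsection{}
Let $d=\dim Y$. We recall from \cite[\S1.3, \S2.2]{BMR} that the center of
$D_\kappa$ is $\sO(T^*Y_\kappa^{(p)})$, where $(p)$ denotes Frobenius twist,
and that $D_\kappa$ is Azumaya of rank $p^{2d}$ over it. (These assertions
descend from the algebraic closure of $\kappa$.) So $\overline E$ has center
$\kappa(T^*Y_\kappa^{(p)})$ and has dimension $p^{2d}$ over it.

The reductions $\overline u_i\in\overline E$ satisfy the Weyl relations. Let
$C$ be the field generated over $\kappa$ by their $p$th powers. Consider:
\[
\bW_n(\kappa)\otimes_{\kappa[u_1^p,\dots,u_{2n}^p]}C\to\overline E.
\]
The source is central simple of dimension $p^{2n}$ over $C$. So the map is
injective, and its image is a skew field. By \eqref{eq:fractions}, the image
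contains every $\overline g_j$, so it is all of $\overline E$.

It follows that $C=\kappa(T^*Y_\kappa^{(p)})$ and $n=d$. This field has
transcendence degree $2d$ over $\kappa$ and is generated by $2d$ elements, so
it is purely transcendental. Thus $Y_\kappa^{(p)}$ is stably rational.

\subsubsection{}
Let $\kappa_\infty$ be the perfect closure of $\kappa$. Over $\kappa_\infty$,
Frobenius twist is base change by a field automorphism. Therefore $G'/T'$ is
stably rational over $\kappa_\infty$. Passing to the perfect closure does not
change the Galois group, so Lemma \ref{l:stable} completes the proof. \qed

\section{Algebras with a large socle}\label{s:socle}

\subsection{Overview}

In this section we treat the algebras that are not Gorenstein. The argument
applies to more general semidirect products.

\begin{prop}\label{p:socle}
Let $H$ be a simple group of adjoint type, with Lie algebra $\fh$. Suppose
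$H$ acts algebraically by automorphisms on a finite-dimensional Lie algebra
$\fu$. Let $\fa$ be an $H$-stable subspace of the center of $\fu$, such that
a general point of $\fa^*$ has trivial stabilizer.

Let $Z$ be the center of $\sK=\sK(\fh\ltimes\fu)$. Then $\sK$ is not
isomorphic over $Z$ to $\Frac\bW_n(Z)$ for any $n$.
\end{prop}

\subsection{Rational points}

\subsubsection{}
Call an algebra over a field $F$ a \emph{PBW algebra} if it has generators
$u_1,\dots,u_d$ such that $[u_i,u_j]\in F+\sum_lFu_l$ and the ordered
monomials form a basis. Such an algebra is a Noetherian domain. Weyl algebras
are examples.

\begin{lem}\label{l:place}
Let $E$ be the skew field of fractions of a PBW algebra over $F$. Let
$E'\subset E$ be a commutative subfield containing $F$. A proper $F$-scheme
with an $E'$-point has an $F$-point.
\end{lem}

\begin{proof}
Order the monomials by total degree and then lexicographically. Leading
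exponents add under multiplication, so their negatives define a valuation on
$E$ that is trivial on $F$.

If $a$ and $a'$ have the same leading exponent, then $a-ca'$ is zero or has a
smaller one, for some $c\in F$. So $aa'^{-1}$ has residue $c$, and the
residue field is $F$. Restrict the valuation to $E'$ and apply the valuative
criterion of properness.
\end{proof}

\subsubsection{}
In the setting of the proposition, put $M=\Frac S(\fa)$ and $F=M^H$. A dense
open subset of $\fa^*$ is an $H$-torsor over a variety with function field
$F$. Let $Y$ be its generic fiber, so that $F(Y)=M$. Choose a smooth
projective compactification $\overline Y$ over $F$.

\begin{lem}\label{l:nopoint}
The variety $\overline Y$ has no $F$-point.
\end{lem}

\begin{proof}
We use two known theorems. First, over a field of characteristic zero, a
generically trivial torsor under a connected reductive group on a smooth
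variety is Zariski locally trivial \cite{CTO}. Second, if the generic torsor
of a generically free linear representation is trivial, then the group is
special; and a special semisimple group is a product of groups $SL_n$ and
$Sp_{2n}$ \cite{Gro}.

The torsor $Y\times_F\overline Y\to\overline Y$ has the diagonal as a
rational section. So it is Zariski locally trivial. If $\overline Y$ had an
$F$-point, restriction to that point would show that $Y$ is trivial. But an
adjoint simple group is not special.
\end{proof}

\subsection{Proof of Proposition \ref{p:socle}}

\subsubsection{}
We first locate the center of $\sK$. Note that $F\subset Z$.

Since $Y$ is a torsor, the anchor $M\otimes\fh\to\Der_FM$ is an isomorphism.
Hence $M$ and $\fh$ generate a copy of $D_{M/F}$ in $\sK$. By descent, the
spaces:
\[
\fa_F=(M\otimes\fa)^H\subset\fu_F=(M\otimes\fu)^H
\]
are $F$-forms of $M\otimes\fa\subset M\otimes\fu$.

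Multiplication maps $\fu_F$ to $\sK$ and preserves brackets. The image
commutes with $M$ and with $\fh$, and the image of $\fa_F$ lies in $F$. Let
$u_1,\dots,u_d\in\sK$ be the images of lifts of a basis of $\fu_F/\fa_F$.
Their symbols form an $M$-basis of $M\otimes\fu/\fa$. By the PBW theorem,
their ordered monomials are linearly independent over $M$. So they generate a
PBW algebra over $F$. Let $E\subset\sK$ be its skew field of fractions.

The algebra $D_{M/F}$ is simple with center $F$. So $D_{M/F}\otimes_FE$ is
simple and has the same center as $E$. It embeds in $\sK$, and its image
contains $U(\fh\ltimes\fu)$. By \S\ref{sss:center}, we conclude that:
\[
F\subset Z\subset E.
\]

\subsubsection{}
Suppose now that $\sK\simeq\Frac\bW_n(Z)$. The variety $\overline Y_Z$ has a
point over the commutative subfield $MZ\subset\sK$. By Lemma \ref{l:place},
applied over $Z$, it has a $Z$-point. Applying the lemma again to
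$Z\subset E$, we find an $F$-point of $\overline Y$. This contradicts Lemma
\ref{l:nopoint}. \qed

\section{Proof of the main theorem}\label{s:main}

\subsection{Overview}

We now combine Theorem \ref{t:structure} with the two obstructions. We say
that $\sK(\fq)$ is \emph{stably Weyl} if the skew field:
\begin{equation}\label{eq:stable}
\Frac\big(U(\fq)\otimes\bW_n\otimes k[y_1,\dots,y_l]\big)
\end{equation}
is a Weyl field for some $n,l\geq0$. One may always increase $n$ and $l$.

\subsection{Conclusion of the argument}

Theorem \ref{t:main} follows from the next statement, by decomposing $\fg$
into simple ideals and $A$ into local factors.

\begin{thm}\label{t:precise}
Let $\fq=\bigoplus_j\fg_j\otimes A_j$ be a finite direct sum. Here each
$\fg_j$ is simple, and each $A_j\neq k$ is a finite-dimensional commutative
local algebra. The following are equivalent.
\begin{enumerate}
\item $\sK(\fq)$ is a Weyl field.
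\item $\sK(\fq)$ is stably Weyl.
\item Each $A_j$ is Gorenstein, and each $\fg_j$ has type $\mathsf A_n$,
$\mathsf C_n$ or $\mathsf G_2$.
\end{enumerate}
\end{thm}

\begin{proof}
It is clear that (1) implies (2).

\step{1}
We show that (2) forces every $A_j$ to be Gorenstein.

Suppose $\dim\soc(A_j)\geq2$, and let $H$ be the adjoint group of $\fg_j$. We
may take $l\geq1$ in \eqref{eq:stable}. That skew field is then $\sK(\fq')$,
where $\fq'$ is the sum of $\fq$, a Heisenberg algebra of dimension $2n+1$,
and an abelian Lie algebra of dimension $l-1$.

Write $\fq'=\fg_j\ltimes\fu$. Here $\fu$ is the sum of $\fg_j\otimes\fm_j$,
for $\fm_j$ the maximal ideal of $A_j$, and all the other summands of $\fq'$.
The subspace $\fa=\fg_j\otimes\soc(A_j)$ is central in $\fu$.

The representation $\fa^*$ is a sum of at least two copies of the adjoint
representation. The stabilizer of a general vector in the first copy is a
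maximal torus. As $H$ is adjoint, a general vector in the second copy has
trivial stabilizer in that torus. Proposition \ref{p:socle} now contradicts
(2).

\step{2}
From now on, assume that every $A_j$ is Gorenstein. Let $X_j=G_j/T_j$ be the
generic orbit of $\fg_j$, over the field $k(\fc_j)$.

The skew field of fractions of a tensor product of our algebras is that of
the tensor product of their skew fields. So Theorem \ref{t:structure}
identifies \eqref{eq:stable} with:
\begin{equation}\label{eq:final}
\sD\Big(\prod_j(X_j)_Z\times\bA^e\Big).
\end{equation}
Here $e\geq0$, and $Z$ is a finitely generated, purely transcendental
extension of $k(\prod_j\fc_j)$. In particular, $Z$ is purely transcendental
over $k$.

If (3) holds, every $X_j$ is rational by Theorem \ref{t:rational}. Then
\eqref{eq:final} is a Weyl field. Taking $n=l=0$ gives (1).

\step{3}
Finally, suppose that \eqref{eq:final} is a Weyl field. Its center is $Z$, so
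it is isomorphic over $Z$ to the skew field of a Weyl algebra over $Z$.

By \S\ref{sss:torus}, the torus $\prod_jT_j$ has Galois group $\prod_jW_j$
and character lattice $\bigoplus_j\Lambda_j$ over $k(\prod_j\fc_j)$. The same
holds over the purely transcendental extension $Z$.

By Proposition \ref{p:modp}, this lattice satisfies $(*)$. That condition
passes to subgroups and to direct summands, so each $W_j$-lattice $\Lambda_j$
satisfies it. By Lemma \ref{l:cocycle}, each $\fg_j$ has type $\mathsf A_n$,
$\mathsf C_n$ or $\mathsf G_2$. Together with Step 1, this shows that (2)
implies (3).
\end{proof}

\begin{thebibliography}{CKPR}

\bibitem[AFR]{AFR} D.~Anderson, M.~Florence and Z.~Reichstein, \emph{The Lie
algebra of type $G_2$ is rational over its quotient by the adjoint action},
C. R. Math. Acad. Sci. Paris 351 (2013), 871--875.

\bibitem[AOV1]{AOV1} J.~Alev, A.~Ooms and M.~Van den Bergh, \emph{A class of
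counterexamples to the Gel'fand--Kirillov conjecture}, Trans. Amer. Math.
Soc. 348 (1996), 1709--1716.

\bibitem[AOV2]{AOV2} J.~Alev, A.~Ooms and M.~Van den Bergh, \emph{The
Gelfand--Kirillov conjecture for Lie algebras of dimension at most eight},
J. Algebra 227 (2000), 549--581.

\bibitem[BGR]{BGR} W.~Borho, P.~Gabriel and R.~Rentschler, \emph{Primideale
in Einh\"ullenden aufl\"osbarer Lie-Algebren}, Lecture Notes in Math. 357,
Springer, 1973.

\bibitem[BMR]{BMR} R.~Bezrukavnikov, I.~Mirkovi\'c and D.~Rumynin,
\emph{Localization of modules for a semisimple Lie algebra in prime
characteristic}, Ann. of Math. 167 (2008), 945--991.

\bibitem[CKPR]{CKPR} J.-L.~Colliot-Th\'el\`ene, B.~Kunyavski\u\i,
V.~L.~Popov and Z.~Reichstein, \emph{Is the function field of a reductive Lie
algebra purely transcendental over the field of invariants for the adjoint
action?}, Compos. Math. 147 (2011), 428--466.

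\bibitem[CTO]{CTO} J.-L.~Colliot-Th\'el\`ene and M.~Ojanguren, \emph{Espaces
principaux homog\`enes localement triviaux}, Publ. Math. IH\'ES 75 (1992),
97--122.

\bibitem[Dix]{Dix} J.~Dixmier, \emph{Enveloping algebras}, Grad. Stud. Math.
11, Amer. Math. Soc., 1996.

\bibitem[Duf]{Duf} M.~Duflo, \emph{Th\'eorie de Mackey pour les groupes de
Lie alg\'ebriques}, Acta Math. 149 (1982), 153--213.

\bibitem[EGA]{EGA} A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de
g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28
(1966).

\bibitem[GK]{GK} I.~M.~Gelfand and A.~A.~Kirillov, \emph{Sur les corps li\'es
aux alg\`ebres enveloppantes des alg\`ebres de Lie}, Publ. Math. IH\'ES 31
(1966), 5--19.

\bibitem[Gro]{Gro} A.~Grothendieck, \emph{Torsion homologique et sections
rationnelles}, S\'eminaire C.~Chevalley, Anneaux de Chow et applications,
expos\'e 5, 1958.

\bibitem[Jos]{Jos} A.~Joseph, \emph{Proof of the Gelfand--Kirillov conjecture
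for solvable Lie algebras}, Proc. Amer. Math. Soc. 45 (1974), 1--10.

\bibitem[Kos]{Kos} B.~Kostant, \emph{Lie group representations on polynomial
rings}, Amer. J. Math. 85 (1963), 327--404.

\bibitem[McC]{McC} J.~C.~McConnell, \emph{Representations of solvable Lie
algebras and the Gelfand--Kirillov conjecture}, Proc. London Math. Soc. (3)
29 (1974), 453--484.

\bibitem[MS]{MS} T.~Macedo and A.~Savage, \emph{Invariant polynomials on
truncated multicurrent algebras}, J. Pure Appl. Algebra 223 (2019), 349--368.

\bibitem[Ngh]{Ngh} Nghi\^em Xu\^an Hai, \emph{R\'eduction de produits
semi-directs et conjecture de Gelfand et Kirillov}, Bull. Soc. Math. France
107 (1979), 241--267.

\bibitem[Pre]{Pre} A.~Premet, \emph{Modular Lie algebras and the
Gelfand--Kirillov conjecture}, Invent. Math. 181 (2010), 395--420.

\bibitem[RT]{RT} M.~Ra\"is and P.~Tauvel, \emph{Indice et polyn\^omes
invariants pour certaines alg\`ebres de Lie}, J. Reine Angew. Math. 425
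(1992), 123--140.

\bibitem[Tak]{Tak} S.~J.~Takiff, \emph{Rings of invariant polynomials for a
class of Lie algebras}, Trans. Amer. Math. Soc. 160 (1971), 249--262.

\bibitem[Tik]{Tik} A.~Tikaradze, \emph{The noncommutative Noether's problem
is almost equivalent to the classical Noether's problem}, Adv. Math. 396
(2022).

\end{thebibliography}

\end{document}
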